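\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Merging strings of beads by Poisson superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rembart showed that $(\alpha,\theta_i)$-strings of beads with a Dirichlet mass split can be cut up and interleaved to form an $(\alpha,\theta_1+\dots+\theta_k)$-string of beads. We give a short proof of this theorem. If a single $(\alpha,\theta)$-string is given a gamma mass and is cut at a rate equal to its remaining mass, then the pieces form a Poisson process with intensity proportional to $\theta$. The merging algorithm superposes such processes, and so the parameters add.
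\end{abstract}

\maketitle

\section{Introduction}

A branch of a continuum tree carries a discrete measure, whose atoms are the masses of the subtrees attached to it. Pitman and Winkel \cite{PW} call an interval with such a measure a \emph{string of beads}. Their $(\alpha,\theta)$-strings are the scaling limits of ordered Chinese restaurant processes. The bead masses have the Poisson--Dirichlet law PD$(\alpha,\theta)$ and are arranged in the regenerative order of Gnedin and Pitman \cite{GP}.

Rembart \cite{R} found a way to merge several of these strings into one. Choose a string with probability proportional to its mass, select one of its beads by coin tossing, and detach everything up to and including that bead. Repeat this with what remains, and lay the detached pieces end to end. The main theorem of \cite{R}, which is Theorem \ref{main} below, says that strings with parameters $(\alpha,\theta_1),\dots,(\alpha,\theta_k)$ and Dirichlet$(\theta_1,\dots,\theta_k)$ masses merge into an $(\alpha,\theta_1+\dots+\theta_k)$-string. It underlies the invariance of the Brownian and Ford continuum random trees under branch merging.

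The proof in \cite{R}, the only one we know of, follows the joint law of the $k$ strings through the algorithm by a sequence of Dirichlet identities. It relies on three earlier results: the decomposition of a string at the selected bead into two strings and a Dirichlet mass split \cite{PW}, the converse reassembly rule \cite{PW}, and the stick-breaking construction of regenerative interval partitions \cite{GP}, which is needed to recognise the output.

Our proof assumes none of these results. We run the algorithm in continuous time, cutting each string at a rate equal to its mass. The strings then \emph{do not interact}, and it suffices to study one of them. A coupling gives the law of one cut (Lemma \ref{cut}), and one identity between densities shows that the successive pieces form a Poisson process (Lemma \ref{poisson}). The theorem follows by superposition. The output needs no separate identification, because the same lemma describes it. Besides textbook facts on Poisson processes and gamma variables, we use only the classical description of the case $\theta=0$ by a stable subordinator, whose interval partition form is used in \cite{R} too.

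Both lemmas have close precedents. The statement of Lemma \ref{cut} can be deduced from \cite{PW}, where coin tossing was introduced as a marking of the jumps of a subordinator. Our coupling is a jump-by-jump form of the idea behind sliced splitting \cite{GP,G,GHP}, which builds the $(\alpha,\theta)$ case from the cases $(\alpha,0)$ and $(0,\theta)$. Up to a reversal of time, the Poisson process in Lemma \ref{poisson} appears as the immigration in the diffusions of Forman, Rizzolo, Shi and Winkel \cite{FRSW1,FRSW2}; see also \cite{SW}. At the level of masses it is the familiar size-biased ordering of the jumps of a gamma process by exponential clocks; see \cite{PPY,PY}. What we add is the observation that merging is the superposition of these processes, and a direct derivation from the definitions.

Section \ref{prelim} contains the definitions. In Section \ref{merging} we state the algorithm and the theorem and give the proof. Section \ref{appl} records two by-products.

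\section{Preliminaries}\label{prelim}

We fix $\alpha\in(0,1)$ throughout. Gamma$(\theta,s)$ denotes the gamma law with shape $\theta$ and rate $s$, and Beta$(\theta,1)$ has distribution function $v^\theta$ on $[0,1]$. For the marking, mapping, superposition and colouring of Poisson processes see \cite{K}.

\subsection{$(\alpha,\theta)$-strings of beads}

We regard a string of beads as a finite, non-zero, purely atomic measure $S$ on $[0,\infty)$ with bounded support. Its atoms are the \emph{beads}, its \emph{length} is the supremum of its support, and $|S|$ is its total mass. We use three operations.
\begin{itemize}
\item \emph{Scaling.} In $c\cdot S$, masses are multiplied by $c$ and distances by $c^\alpha$.
\item \emph{Concatenation.} To form $S_1\star S_2\star\cdots$, shift each $S_n$ by the total length of its predecessors and add the measures.
\item \emph{Truncation.} $S\wedge h$ has distribution function $\ell\mapsto\min\{S([0,\ell]),h\}$.
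\end{itemize}

For $\theta\ge0$ define a measure $\nu_\theta$ on $[0,1)$ by
\begin{equation}\label{nu}
\nu_\theta([0,u])=u^\theta(1-u)^{-\alpha},\qquad 0\le u<1,
\end{equation}
so that $\nu_0$ has a unit atom at $0$. Let $W=(W_t)$ be a Poisson point process with intensity $dt\,\nu_\theta(du)$, $t>0$. With sums and products taken over the times of its points, put
\begin{equation}\label{string}
\begin{gathered}
M_t=\prod_{s\le t}W_s,\qquad \ell(t)=\Gamma(1-\alpha)\int_0^tM_s^\alpha\,ds,\\
S(W)=\sum_t\,(M_{t-}-M_t)\,\delta_{\ell(t)}.
\end{gathered}
\end{equation}

\begin{definition}[$(\alpha,\theta)$-string of beads]
An \emph{$(\alpha,\theta)$-string} is a random string $S$ distributed as $S(W)$. We call $x\cdot S$ an \emph{$(\alpha,\theta)$-string of mass $x$}. If the mass $x$ is random, it is understood to be independent of $S$.
\end{definition}

This is the string $([0,L_{\alpha,\theta}],dL^{-1})$ of \cite{PW} and \cite[Section 2.1]{R}. Indeed, $\xi=-\log M$ is the driftless subordinator, killed if $\theta=0$, with Laplace exponent
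\[
\int(1-u^q)\,\nu_\theta(du)=q\int_0^1u^{q+\theta-1}(1-u)^{-\alpha}\,du
=\frac{q\,\Gamma(q+\theta)\Gamma(1-\alpha)}{\Gamma(q+\theta+1-\alpha)},
\]
and $\ell(t)$ is the local time $L(1-e^{-\xi_t})$. Since $M$ decreases from $1$ to $0$ by jumps only, we have $|S(W)|=1$, and the intervals $[M_t,M_{t-})$ cover Lebesgue-almost all of $(0,1)$.

\subsection{The case $\theta=0$}

The following fact is classical; compare \cite[Section 8.3]{GP}. We recall its derivation in order to keep track of lengths.

\begin{proposition}\label{stable}
Let $\sigma$ be the stable subordinator whose jumps of size at least $z$ occur at rate $z^{-\alpha}/\Gamma(1-\alpha)$. The measure with distribution function $\min\{\sigma_\ell,1\}$, $\ell\ge0$, is an $(\alpha,0)$-string. Consequently, if $S$ is an $(\alpha,0)$-string and $0<h\le1$, then $S\wedge h$ is an $(\alpha,0)$-string of mass $h$.
\end{proposition}

\begin{proof}
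The process $Y=(1-\sigma)^+$ is a self-similar Markov process absorbed at $0$. By Lamperti's theorem \cite{L}, its logarithm becomes a L\'evy process, killed on absorption, when run on the clock $dt=Y_\ell^{-\alpha}\,d\ell/\Gamma(1-\alpha)$. Now $Y$ moves only by jumps, and those with $Y_\ell/Y_{\ell-}\le u$ occur at rate $((1-u)Y_{\ell-})^{-\alpha}/\Gamma(1-\alpha)$. On the new clock this rate is $\nu_0([0,u])$. So the time-changed $Y$ is the process $M$ of \eqref{string} with $\theta=0$, and the inverse clock is $\ell(t)$. This is the first claim. The second follows because $(h\sigma_{\ell/h^\alpha})_{\ell\ge0}$ has the law of $\sigma$.
\end{proof}

\section{Merging strings of beads}\label{merging}

\subsection{The algorithm and the main result}

Let $\theta>0$. In \emph{$(\alpha,\theta)$-coin tossing} on a string $S$, each bead $b$ receives an independent coin, which shows heads with probability
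\begin{equation}\label{p}
p(u)=\frac{\theta(1-u)}{\theta(1-u)+\alpha u},\qquad\text{where }u=\frac{S((b,\infty))}{S([b,\infty))}.
\end{equation}
The leftmost bead showing heads is selected; see \cite{PW} and \cite[Section 3.2]{R}. For $S=S(W)$, the bead at $\ell(t)$ has $u=W_t$, so it is selected with probability $p(W_t)\prod_{s<t}(1-p(W_s))$. The selected bead $b$ splits the string as $S=P\star S'$. The \emph{piece} $P$ is the restriction of $S$ to $[0,b]$, and the \emph{remainder} $S'$ is its restriction to $(b,\infty)$, shifted back by $b$. We call this a \emph{$\theta$-cut}. Since \eqref{p} involves only ratios of masses, $\theta$-cuts commute with scaling.

\begin{algorithm}[Merging; {\cite[Algorithm 3.3]{R}}]\label{algo}
Start with strings $S_1,\dots,S_k$ and parameters $\theta_1,\dots,\theta_k>0$. For $n=1,2,\dots$, using fresh randomness at each step:
\begin{enumerate}
\item[(i)] choose $I_n=i$ with probability proportional to the current mass of the $i$th string;
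\item[(ii)] apply a $\theta_{I_n}$-cut to that string, call the piece $P_n$, and replace the string by the remainder.
\end{enumerate}
The \emph{merged string} is $P_1\star P_2\star\cdots$.
\end{algorithm}

\begin{theorem}[Rembart {\cite[Theorem 3.4]{R}}]\label{main}
Let $\alpha\in(0,1)$, $\theta_1,\dots,\theta_k>0$ and $\theta=\theta_1+\dots+\theta_k$. Let $S_i=D_i\cdot\bar S_i$, where $D=(D_1,\dots,D_k)$ has the law {\rm Dirichlet}$(\theta_1,\dots,\theta_k)$, each $\bar S_i$ is an $(\alpha,\theta_i)$-string, and $D,\bar S_1,\dots,\bar S_k$ are independent. Then Algorithm \ref{algo} almost surely exhausts every $S_i$, and the merged string is an $(\alpha,\theta)$-string.
\end{theorem}

\subsection{Proof of the main result}

\subsubsection{One cut}

The right-hand side of \eqref{nu} is a product of two distribution functions, so it describes a maximum. It turns out that the coin \eqref{p} records which of the two terms is the larger.

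\begin{lemma}\label{cut}
Let $\theta>0$. On an $(\alpha,\theta)$-string of mass $x$, the $\theta$-cut $P\star S'$ is almost surely well defined, and $|S'|/x\sim{\rm Beta}(\theta,1)$. Given $|S'|=y$, the piece $P$ is an $(\alpha,0)$-string of mass $x-y$, and $S'$ is an independent $(\alpha,\theta)$-string of mass $y$.
\end{lemma}

\begin{proof}
By scaling we may take $x=1$. Let $U=(U_t)$ be a Poisson point process with intensity $dt\,\nu_0(du)$. Attach independent Beta$(\theta,1)$ marks $V_t$ to its points, and put
\[
W_t=\max\{U_t,V_t\}.
\]
The values $W_t$ with $V_t>U_t$, and those with $V_t\le U_t$, arrive with respective intensities
\[
\theta u^{\theta-1}(1-u)^{-\alpha}\,du\qquad\text{and}\qquad \alpha u^{\theta}(1-u)^{-\alpha-1}\,du.
\]
Their sum is $\nu_\theta(du)$, and the first is $p(u)\nu_\theta(du)$. We may therefore take $S(W)$ as our string, with the coin at $\ell(t)$ showing heads exactly when $V_t>U_t$.

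Heads arrive at a finite positive rate, so there is a first one, at a stopping time $\tau$. With $M$ as in \eqref{string}, the remainder is $S'=M_\tau\cdot S((W_{\tau+t})_{t>0})$. By the strong Markov property, $M_\tau^{-1}\cdot S'$ is an $(\alpha,\theta)$-string independent of $(P,M_\tau)$.

We have $W_s=U_s$ for $s<\tau$, and $W_\tau>U_\tau$. So $S(U)$ agrees with $S(W)$ to the left of the selected bead, and has a heavier bead in its place. Hence
\begin{equation}\label{piece}
P=S(U)\wedge(1-M_\tau).
\end{equation}
By Proposition \ref{stable}, it remains to show that $M_\tau$ is Beta$(\theta,1)$ and independent of $U$.

Condition on $U$ and write $Z_t=\prod_{s\le t}U_s$. Almost every $r\in(0,1)$ satisfies $Z_t\le r<Z_{t-}$ for some $t$, and then
\[
\{M_\tau\le r\}=\{\tau\ge t,\ Z_{t-}V_t\le r\}.
\]
Indeed, if $\tau<t$, then $M_\tau\ge Z_\tau>r$. If $\tau=t$, then $M_\tau=Z_{t-}V_t$. If $\tau>t$, then $M_\tau$ and $Z_{t-}V_t$ are both at most $Z_t\le r$. Since $\tau\ge t$ means that $V_s\le U_s$ for all $s<t$, we obtain
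\[
\mathbb P(M_\tau\le r\mid U)=\Bigl(\prod_{s<t}U_s^\theta\Bigr)\Bigl(\frac r{Z_{t-}}\Bigr)^{\theta}=r^\theta .
\]
By monotonicity this holds for all $r\in(0,1)$.
\end{proof}

\subsubsection{Cutting in continuous time}

To \emph{$\theta$-erode} a string, start at time $T_0=1$. Whenever the current string has mass $x$, wait for an exponential time of rate $x$, apply a $\theta$-cut, and continue with the remainder. Write $T_n$ for the time of the $n$th cut and $P_n$ for the piece that it removes.

Let $Q_t$ be the law of an $(\alpha,0)$-string whose mass is exponential with rate $t$, and put
\[
\Lambda(dt,dP)=t^{-1}\,dt\,Q_t(dP),\qquad t>1 .
\]
This measure does not depend on $\theta$.

\begin{lemma}\label{poisson}
Let $\theta>0$, and $\theta$-erode an $(\alpha,\theta)$-string $S$ with {\rm Gamma}$(\theta,1)$ mass. Then $\{(T_n,P_n):n\ge1\}$ is a Poisson process with intensity $\theta\Lambda$, and $S=P_1\star P_2\star\cdots$ almost surely.
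\end{lemma}

\begin{proof}
Suppose that at time $s$ we hold an $(\alpha,\theta)$-string with Gamma$(\theta,s)$ mass. Consider the time $t>s$ of the next cut, the mass $h>0$ of the piece, and the mass $y>0$ of the remainder. By Lemma \ref{cut} their joint density is, with $x=h+y$,
\begin{equation}\label{density}
\frac{s^\theta x^{\theta-1}e^{-sx}}{\Gamma(\theta)}\cdot xe^{-(t-s)x}\cdot\frac{\theta y^{\theta-1}}{x^\theta}
\;=\;\frac{\theta s^\theta}{t^{\theta+1}}\cdot te^{-th}\cdot\frac{t^\theta y^{\theta-1}e^{-ty}}{\Gamma(\theta)} .
\end{equation}
The first factor on the right is the density of the first point after $s$ in a Poisson process with intensity $\theta\,dt/t$. The other two factors and Lemma \ref{cut} show that, given $t$, the piece has law $Q_t$ and the remainder is an independent $(\alpha,\theta)$-string with Gamma$(\theta,t)$ mass. This is the situation we started from, with $t$ in place of $s$.

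By induction from $s=1$, the times $T_n$ form a Poisson process with intensity $\theta\,dt/t$, and the $P_n$ are conditionally independent marks with laws $Q_{T_n}$. This proves the first claim. The mass $y_n$ left after $n$ cuts decreases in $n$, while $T_ny_n\sim{\rm Gamma}(\theta,1)$ and $T_n\to\infty$. Hence $y_n\to0$ almost surely, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Scale all the strings by one independent variable $G\sim{\rm Gamma}(\theta,1)$. This scales the merged string by $G$. The masses $GD_i$ are independent Gamma$(\theta_i,1)$ variables, so the strings $G\cdot S_i$ are independent.

Now $\theta_i$-erode $G\cdot S_i$, independently for each $i$. When the current masses are $x_1,\dots,x_k$, the lack of memory of the exponential clocks shows that the next cut falls on the $i$th string with probability $x_i/(x_1+\dots+x_k)$. So the cuts, read in order of time, perform Algorithm \ref{algo}.

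By Lemma \ref{poisson} every string is exhausted, and the pairs (time, piece) from the $k$ strings form independent Poisson processes with intensities $\theta_i\Lambda$. Their union is a Poisson process with intensity
\[
\theta_1\Lambda+\dots+\theta_k\Lambda=\theta\Lambda .
\]
By Lemma \ref{poisson} with parameter $\theta$, the pieces of such a process, concatenated in order of time, form an $(\alpha,\theta)$-string with Gamma$(\theta,1)$ mass. Here that mass is $G$, and scaling by $1/G$ completes the proof.
\end{proof}

\section{Two applications of the Poisson description}\label{appl}

Superposition is undone by independent colouring, which shows how to invert the algorithm.

\begin{corollary}[Unmerging]
Let $\theta_1,\dots,\theta_k>0$ have sum $\theta$. Divide an $(\alpha,\theta)$-string into pieces by repeated $\theta$-cuts. Colour the pieces independently, using colour $i$ with probability $\theta_i/\theta$, and concatenate the pieces of each colour in their original order. The resulting $k$ strings have the joint law of $(S_1,\dots,S_k)$ in Theorem \ref{main}.
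\end{corollary}

\begin{proof}
Give the string an independent Gamma$(\theta,1)$ mass and make the cuts by $\theta$-erosion. By Lemma \ref{poisson} and the colouring theorem, the colour classes are independent Poisson processes with intensities $\theta_i\Lambda$. By Lemma \ref{poisson} again, they concatenate to independent $(\alpha,\theta_i)$-strings with Gamma$(\theta_i,1)$ masses. Now scale the total mass back to $1$.
\end{proof}

\begin{remark}[Infinitely many strings]
Theorem \ref{main} also holds for an infinite sequence $\theta_i>0$ with finite sum $\theta$. In this case $D_i=G_i/\sum_jG_j$ for independent $G_i\sim{\rm Gamma}(\theta_i,1)$. The proof is the same: $\sum_jG_j$ is Gamma$(\theta,1)$ and independent of $D$, the total rate of cutting is finite, and the superposition theorem applies to countable families.
\end{remark}

\end{document}
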